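\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\times}
\newcommand{\ep}{\varepsilon}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Plane fields and the signature formula for fold maps]
{Plane fields and Kalm\'ar's Poincar\'e--Hopf type theorem for the signature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kalm\'ar's formula, which expresses the signature modulo $4$ of a closed oriented $4k$-manifold by the double points and the twisting of the singular set of a fold map into the plane. The pull-back of the area form is a plane field away from the fold circles. We split each twisted circle into two untwisted ones and remove the untwisted circles by surgery. A parity argument of Atiyah, which we include, then applies. No h-principle and no computation of a cobordism group is needed. We also give a short proof of the companion formula for non-orientable manifolds.
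\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold of dimension $m+1$. A smooth map $f$ from $M$ to a surface is a \emph{fold map} if near each singular point it has the form
$$f(s,x_1,\ldots,x_m)=\bigl(s,\ \pm x_1^2\pm\cdots\pm x_m^2\bigr)$$
in suitable coordinates. Its singular set $S_f$ is a finite union of circles, and $f|_{S_f}$ is an immersion. We assume, as usual, that the only multiple points of this immersion are transverse double points, and we write $t(f)$ for their number. If $M$ is oriented and of even dimension, a fold circle is \emph{twisted} when the negative directions of the quadratic form make up a non-orientable bundle over it. We write $\tau(f)$ and $u(f)$ for the numbers of twisted and untwisted circles; see Section~\ref{invariants}.

For fold maps of odd-dimensional orientable manifolds into $\R^2$, Chess \cite{Ch} related double points and twisting to the de Rham invariant. Kalm\'ar found the following counterpart in dimension $4k$, and our purpose is to prove it simply.

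\begin{thm}[{\cite[Theorem~1.1]{Ka}}]\label{main}
If $M$ is a closed oriented manifold of dimension $4k\geq 4$, then every fold map $f\co M\to\R^2$ satisfies
$$t(f)+\tau(f)\equiv \frac{\sigma(M)}{2} \pmod 2.$$
\end{thm}

Without an orientation, the negative and the positive directions have separate twistings $\tau^1(f),\tau^2(f)\in\Z_2$. We also reprove the relation between these.

\begin{thm}[{\cite[Theorem~1.3]{Ka}}]\label{unori}
If $M$ is any closed manifold of dimension $4k\geq 4$, then every fold map $f\co M\to\R^2$ satisfies $\tau^1(f)=\tau^2(f)$.
\end{thm}

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{Ka}. It computes the cobordism group of fold maps from Ando's h-principle \cite{An} and Koschorke's bordism groups of frame fields \cite{Ko}. It then constructs generators, using Morse function bundles, manifolds fibered over $S^2$ \cite{AK} and the elimination of cusps \cite{Le65}, and checks the formula on each of them. We neither use nor reprove this classification. Instead we count the untwisted circles in two ways.

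\begin{thm}\label{untwisted}
If $f$ is a fold map of a closed oriented $4k$-manifold $M$ into any oriented surface, then
$$\chi(M)+\sigma(M)\equiv 2u(f)\pmod 4.$$
\end{thm}

\begin{prop}\label{euler}
If $f$ is a fold map of a closed oriented $4k$-manifold $M$ into $\R^2$, then
$$\chi(M)\equiv 2\bigl(t(f)+\tau(f)+u(f)\bigr)\pmod 4.$$
\end{prop}

Theorem~\ref{main} is the difference of these two congruences. To prove Theorem~\ref{untwisted}, we forget the map and keep only the pull-back of an area form. This form can be modified near each fold circle separately, so that after $u(f)+2\tau(f)$ surgeries it has no zeros. Atiyah \cite{At} showed that a manifold with such a form has $\chi+\sigma\equiv 0\pmod 4$, and we reproduce his argument in full. Its only analytic inputs are the Hodge theorem and the fact that the index of an elliptic operator depends only on the principal symbol. The Atiyah--Singer formula is not used.

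The closest relative of Theorem~\ref{untwisted} is a theorem attributed to Gompf and proved by Perutz \cite[Theorem~1.8]{Pe}: the number of untwisted zero circles of a near-symplectic form on a closed $4$-manifold has the parity of $(\chi+\sigma)/2$. Perutz also performs surgery on circles, and then computes the obstruction to extending an almost complex structure. Our splitting of a twisted circle is the period doubling familiar from dynamics. Proposition~\ref{euler} is essentially classical: it combines the relation between $\chi(M)$ and the rotation numbers of the fold curves (compare Levine \cite{Le66}) with a theorem of Whitney \cite{Wh}. The sum of the numbers of components and double points also occurs in the homotopy invariant of Kahmeyer and Sadykov \cite{KS}.

Section~\ref{prelim} describes a fold map near its singular set. Section~\ref{fields} states two results about plane fields, and Section~\ref{proofs} contains the proofs.

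\subsection*{Notations}
From now on $k\geq 1$ and $m=4k-1$. Manifolds are smooth and need not be connected. We write $\chi$ for the Euler characteristic, $\sigma$ for the signature, $D^m$ for the closed unit ball and $I$ for the identity matrix. Results of \cite{Ka} are numbered as in the arXiv version.

\section{Preliminaries}\label{prelim}

\subsection{Twisting of fold circles}\label{invariants}

Let $f\co M^{4k}\to F$ be a fold map of a closed manifold into an oriented surface. Over $S_f$, the kernel $K$ of $df$ has rank $m$ and is complementary to $TS_f$. The immersion $f|_{S_f}$ has a trivial normal line bundle. Once this is trivialized, the second derivative of $f$ is a non-degenerate quadratic form on $K$, and $K=K^-\oplus K^+$ splits into a negative and a positive definite part. Another trivialization can only interchange $K^-$ and $K^+$ over some components. Taking $K^-$ to be the part of smaller rank, we put
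$$\tau^1(f)=\langle w_1(K^-),[S_f]\rangle,\qquad \tau^2(f)=\langle w_1(K^+),[S_f]\rangle .$$

If $M$ is oriented, then $K$ is orientable. So over a component of $S_f$ either both $K^-$ and $K^+$ are orientable or neither is. The component is \emph{untwisted} in the first case and \emph{twisted} in the second. The numbers $t$, $\tau$, $\tau^1$, $\tau^2$, taken modulo $2$, are the invariants of \cite[Section~3.2 and Remark~7.1]{Ka}.

\subsection{Neighborhoods of fold circles}

We use the following well-known normal form.

\begin{lem}\label{normal}
Let $M$ be oriented. Each component $C$ of $S_f$ is the core of an arbitrarily thin tube
$$N=(\R\x D^m)\big/\bigl((s+1,x)\sim(s,gx)\bigr)$$
on which
\begin{equation}\label{form}
f(s,x)=j\Bigl(s,\ \sum_{i=1}^m\ep_ix_i^2\Bigr),\qquad \ep_i=\pm1,
\end{equation}
for a local diffeomorphism $j\co \R/\Z\x\R\to F$. Here
\begin{enumerate}[\rm (i)]
\item $g=I$ if $C$ is untwisted,
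\item $g=\diag(-1,-1,1,\ldots,1)$, $\ep_1=1$ and $\ep_2=-1$ if $C$ is twisted.
\end{enumerate}
\end{lem}

\begin{proof}
Thicken $f|_C$ to a local diffeomorphism $j\co C\x\R\to F$. Near $C$ we can write $f=j\circ(p,h)$, where $p|_C$ is the identity and $h|_C=0$. The retraction $p$ is a submersion near $C$, so we may identify it with the projection of a neighborhood of the zero section of $K|_C$. On each fiber, $h$ has a non-degenerate critical point at $0$. By Taylor's formula, $h(x)=\langle B(x)x,x\rangle$, with $B$ smooth and symmetric and $B(0)$ invertible.

Now apply Palais's proof of the Morse lemma \cite{Pa} to all fibers at once. The substitution $y=(B(0)^{-1}B(x))^{1/2}x$, with the root given by the binomial series, turns $h$ into $\langle B(0)y,y\rangle$. This equals $|y^+|^2-|y^-|^2$ for suitable metrics on $K^\pm$. A Euclidean bundle over a circle is trivial if it is orientable, and otherwise it is the sum of the M\"obius line bundle and a trivial bundle. After rescaling $y$ and $j$, this gives (i) and (ii).
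\end{proof}

\section{Plane fields and the signature}\label{fields}

A $2$-form is \emph{decomposable} if its value at each point is a wedge product of two covectors. By a \emph{plane field} we mean a decomposable $2$-form without zeros; it singles out an oriented $2$-plane in each cotangent space. Plane fields are the sections of a smooth fiber bundle, so a continuous one can be smoothed.

\begin{prop}[Atiyah \cite{At}]\label{atiyah}
If a closed oriented $4k$-manifold $X$ has a plane field, then $\chi(X)+\sigma(X)\equiv0\pmod 4$.
\end{prop}

We extend this to forms with zeros of the following kind.

\begin{defn}[Standard circle]
A circle of zeros of a decomposable $2$-form $\omega$ on $M^{4k}$ is \emph{standard} if it has a tubular neighborhood $S^1\x D^m$ on which
$$\omega=\lambda\, ds\wedge\alpha .$$
Here $\lambda$ is a nowhere zero function, $s$ is the coordinate on $S^1$, and $\alpha$ is a $1$-form on $D^m$ whose only zero is a non-degenerate zero at the origin.
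\end{defn}

\begin{prop}\label{surgery}
If a closed oriented $4k$-manifold $M$ has a decomposable $2$-form whose zero set consists of $\ell$ standard circles, then $\chi(M)+\sigma(M)\equiv 2\ell\pmod 4$.
\end{prop}

\section{Proof of the results}\label{proofs}

\subsection{Proofs for plane fields}

\begin{proof}[Proof of Proposition~\ref{atiyah}]
We follow Atiyah; for the standard facts about $d+d^*$ and elliptic operators, see \cite[Chapters~II and~III]{LM}. All bundles and dimensions are real. Choose a metric on $X$. A covector $\xi$ acts on $\Lambda^*T^*X$ by
$$c(\xi)=\xi\wedge{}-\iota_\xi\qquad\text{and}\qquad \hat c(\xi)=\xi\wedge{}+\iota_\xi ,$$
where $\iota_\xi$ is contraction. These operators satisfy
$$c(\xi)^2=-|\xi|^2,\qquad \hat c(\xi)^2=|\xi|^2,\qquad c(\xi)\hat c(\eta)=-\hat c(\eta)c(\xi).$$
In terms of a positive orthonormal coframe $e_1,\ldots,e_{4k}$, put
$$D=d+d^*=\sum_i c(e_i)\nabla_{e_i},\qquad \Gamma=(-1)^k c(e_1)\cdots c(e_{4k}).$$
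Then $\Gamma$ is a parallel orthogonal involution. It anticommutes with every $c(\xi)$, and hence with $D$. It maps $p$-forms to $(4k-p)$-forms and is the Hodge star on $2k$-forms. So its trace is $\sigma(X)$ on the harmonic forms of even degree and $0$ on those of odd degree.

Let $E_0$ be the bundle of even forms with $\Gamma=1$, and $E_1$ the bundle of odd forms with $\Gamma=-1$. Then $D$ restricts to an elliptic operator $P\co C^\infty(E_0)\to C^\infty(E_1)$. Its kernel and cokernel are the spaces of harmonic sections of $E_0$ and $E_1$. If $b_{\rm ev}$ and $b_{\rm odd}$ are the sums of the even and of the odd Betti numbers, we get
$$\ind P=\frac{b_{\rm ev}+\sigma(X)}2-\frac{b_{\rm odd}}2=\frac{\chi(X)+\sigma(X)}2 .$$

At each point write the plane field as a positive multiple of $a\wedge b$ with $a,b$ orthonormal, and put $J=\hat c(a)\hat c(b)$. Rotating the pair $a,b$ does not change $J$, so $J$ is globally defined. It satisfies $J^2=-1$, preserves the parity of forms and commutes with every $c(\xi)$, hence with $\Gamma$. Thus $J$ is a complex structure on $E_0$ and on $E_1$. The operator
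$$P'=\tfrac12(P-JPJ)$$
has the same principal symbol as $P$, so it has the same index. But $P'$ commutes with $J$. Its kernel and cokernel are therefore complex vector spaces, and the index is even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{surgery}]
Call the form $\omega$, and shrink the tubes around its zero circles until they are disjoint. In one of them write $\alpha=\sum a_i(x)\,dx_i$ and $a=(a_1,\ldots,a_m)$. As $\delta$ goes from $1$ to $0$, the nowhere zero maps $x\mapsto a(\delta x)/\delta$ on $S^{m-1}$ deform $a$ into its derivative at the origin. Since $m$ is odd, this invertible linear map can be joined in $GL_m(\R)$ to $I$ or to $-I$. Hence, as a section of $\Lambda^2T^*M$ over the boundary of the tube, $\omega$ is homotopic through non-zero decomposable forms to
$$\pm\, ds\wedge\sum_i x_i\,dx_i=\pm\, ds\wedge dr,\qquad r=|x|.$$

Perform surgery on the circle, replacing $S^1\x D^m$ by $D^2\x S^{m-1}$. Then $r$ and $s$ become polar coordinates on $D^2$. So $\pm\, ds\wedge dr$ extends from the boundary to a plane field on $D^2\x S^{m-1}$, namely a constant multiple of the area form of $D^2$. Inserting the homotopy in a collar, we extend $\omega$ over the new piece without zeros.

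After $\ell$ such surgeries we have a closed oriented manifold $X$ with a plane field. It is oriented cobordant to $M$, so $\sigma(X)=\sigma(M)$. Since $\chi(S^1\x D^m)=0$ and $\chi(D^2\x S^{m-1})=2$, we have $\chi(X)=\chi(M)+2\ell$. Now apply Proposition~\ref{atiyah}.
\end{proof}

\subsection{Proof for the untwisted circles}

\begin{proof}[Proof of Theorem~\ref{untwisted}]
Let $\omega$ be the pull-back by $f$ of an area form of the target. It is decomposable and vanishes exactly on $S_f$. Take disjoint tubes as in Lemma~\ref{normal}. On such a tube $N$, formula \eqref{form} gives
$$\omega=\lambda\,ds\wedge\sum_{i=1}^m\ep_ix_i\,dx_i$$
with $\lambda$ nowhere zero. Thus every untwisted circle is standard.

Suppose that the circle is twisted. Choose a smooth function $\rho$ on $[0,1]$ which equals $-1$ near $0$, equals $1$ near $1$, vanishes only at $1/2$ and has $\rho'(1/2)>0$. On $N$ replace $\omega$ by $\lambda\,ds\wedge\alpha$, where
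$$\alpha=\rho(|x|)\,x_1\,dx_1-x_2\,dx_2+\sum_{i\geq3}\ep_ix_i\,dx_i .$$
This is well defined because $g^*\alpha=\alpha$, and it changes nothing near $\partial N$. The zeros of $\alpha$ are $0$ and $\pm z$, where $z=(1/2,0,\ldots,0)$, and all three are non-degenerate. Since $gz=-z$, they sweep out two circles in $N$. We check that both are standard.
\begin{enumerate}[\rm (1)]
\item Let $B$ be a small ball around $z$. As $g^2=I$ and $gB\cap B=\emptyset$, the circle through $\pm z$ has the neighborhood $\R/2\Z\x B$. On it the form is $\lambda\,ds\wedge\alpha|_B$, as required.
\item Near $x=0$ we have $\alpha=\frac12\,dQ$, where $Q(x)=-x_1^2-x_2^2+\sum_{i\geq3}\ep_ix_i^2$. Let $R_s$ be the rotation by the angle $\pi s$ in the $(x_1,x_2)$-plane. As $R_1=g$, the coordinates $s$ and $y=R_sx$ identify $N$ with $\R/\Z\x D^m$. Moreover $Q(x)=Q(y)$. So near the core the form is $\frac12\lambda\,ds\wedge dQ(y)$, as required.
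\end{enumerate}

Doing this at every twisted circle, we obtain a decomposable $2$-form whose zero set consists of $u(f)+2\tau(f)$ standard circles. Proposition~\ref{surgery} finishes the proof.
\end{proof}

\subsection{Proof of the formula for the signature}

\begin{proof}[Proof of Proposition~\ref{euler}]
From Lemma~\ref{normal} we need only formula \eqref{form}. In it we may change the signs of all the $\ep_i$ at once, and also the sign of $s$, if we adjust $j$ accordingly. Since $m$ is odd, we can thus arrange for each circle that $\ep_1\cdots\ep_m=1$ and that $j$ preserves orientation. Orient $S_f$ by $s$ and put $\gamma(s)=j(s,0)$. Let $\nu\co S_f\to S^1$ be the unit normal for which $(\gamma',\nu)$ is a positive basis. Then $\mu=\langle\partial_2j(s,0),\nu\rangle$ is positive.

Choose $e\in S^1$ so that $e$ and $-e$ are regular values of $\nu$. The critical points of the function $\langle f,e\rangle$ on $M$ are the points of $S_f$ where $\nu=\pm e$. By \eqref{form}, its Hessian at such a point is
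$$\pm\diag\bigl(\langle\gamma'',\nu\rangle,\ 2\mu\ep_1,\ldots,2\mu\ep_m\bigr).$$
This matrix has even size, so its determinant has the sign of $\langle\gamma'',\nu\rangle$. That is the sign of the curvature of $\gamma$, which is the local degree of $\nu$. Hence $\langle f,e\rangle$ is a Morse function, and counting its critical points with signs gives
$$\chi(M)=2\deg\nu .$$

Now $\deg\nu$ is the sum of the rotation numbers of the $\tau(f)+u(f)$ immersed circles. By Whitney's theorem \cite{Wh}, the rotation number of a generic closed plane curve is congruent modulo $2$ to one plus the number of its double points. Two different closed curves in the plane cross an even number of times. Therefore $\deg\nu\equiv t(f)+\tau(f)+u(f)\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Subtract the congruence of Proposition~\ref{euler} from that of Theorem~\ref{untwisted}. The result is $\sigma(M)\equiv2\bigl(t(f)+\tau(f)\bigr)\pmod4$.
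\end{proof}

\subsection{Proof for non-orientable manifolds}

\begin{proof}[Proof of Theorem~\ref{unori}]
Write $w_i=w_i(M)$. By Thom's theorem \cite{Th}, the singular set of a generic map of a closed $n$-manifold into $\R^2$ is Poincar\'e dual modulo $2$ to $w_{n-1}$. Since $TM|_{S_f}=TS_f\oplus K^-\oplus K^+$, we obtain
$$\tau^1(f)+\tau^2(f)=\langle w_1,[S_f]\rangle=\langle w_1w_{4k-1},[M]\rangle .$$
The Wu classes $v_i$ of $M$ vanish for $i>2k$, so Wu's formula $w=Sq(v)$ \cite[\S11]{MS} gives $w_{4k-1}=Sq^{2k-1}v_{2k}$. On $H^{4k-1}(M;\Z_2)$, multiplication by $w_1=v_1$ is $Sq^1$. Hence
$$w_1w_{4k-1}=Sq^1Sq^{2k-1}v_{2k}=0$$
by the Adem relation $Sq^1Sq^{2k-1}=0$.
\end{proof}

\end{document}
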